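\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{inequality}{Inequality}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Hl}{\mathcal{H}_\ell}
\newcommand{\Op}{O_{\rm p}}
\newcommand{\op}{o_{\rm p}}

\title{A Short Proof of the Phase Transition and of Simultaneous\\
Normality in the Jittered $\beta$-model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chang, Hu, Kolaczyk, Yao and Yi (2024) introduced a moment estimator for the
$\beta$-model observed through randomly flipped edges. They proved that its
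limit law has three phases, according to the level of privacy, and that all
$p$ standardized coordinates are simultaneously close to independent normal
variables. We derive both theorems, under weaker conditions, from one short
interpolation argument. Each triangle in the leading term is integrated by
parts only in the edge opposite its root, and orthants are smoothed by adding
Gumbel noise. The proof is self-contained. It treats all phases at once, and
its only concentration tool is the Azuma--Hoeffding inequality.
\end{abstract}

\section{Introduction.}

A network can be protected by flipping its edge indicators at random before it
is published. This mechanism, called randomized response or jittering
\citep{KKS}, is edge differentially private. It gives the analyst a whole
network, rather than a noisy summary such as the degree sequence in \citet{KS}.
Stronger privacy requires more flips and leaves a weaker signal.

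\citet{CHKYY}, henceforth CHKYY, measured this loss in the $\beta$-model with
$p$ nodes \citep{CDS}. They estimate each node parameter by the log-ratio of two
triangle moments, and obtain two central results. Their Theorem~1 gives the
asymptotic normality of finitely many coordinates, with a phase transition when
the privacy level is of order $p^{-1/4}$. Their Theorem~3 approximates the joint
law of all $p$ coordinates, which is what simultaneous inference requires. More
recently, \citet{MN} have studied minimax risk under privacy, and \citet{FJTY}
have studied a cycle-ratio estimator in sparse networks.

The proofs in CHKYY are long. Their Theorem~1 is proved phase by phase, using
characteristic functions, decoupling and an exponential inequality for
$U$-statistics. For their Theorem~3 they attach a Gaussian variable to each
triple of nodes, classify the covariances between triples, and run an
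interpolation in which dependent terms are removed in two successive layers.
That argument also imports a Gaussian comparison inequality, Nazarov's
inequality and the derivative estimates of \citet{CCK13}. We know of no other
proof. There are general high-dimensional limit theorems for homogeneous sums
\citep{Koike} and for nonlinear statistics \citep[Theorem~1.3]{FK}. A route
through them would rest on their own substantial proofs, and would still require
estimates of fourth cumulants or of a matrix of resampling differences.

We give a direct proof of both theorems that uses none of these results. It
rests on three observations.
\begin{itemize}
\item First, the leading term of the estimator has the same form in every phase:
a sum over the edges at a node plus a sum over the triangles at that node. One
limit theorem for such sums therefore covers all phases, in fixed and in growing
dimension.
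\item Second, the $\ell$-th coordinate of the leading term can be written as
$\sum_e W_eA_{e,\ell}$, where $W_e$ is a centred edge indicator and $A_{e,\ell}$
does not involve that edge. We assign each triangle to the edge opposite $\ell$.
The weights $A_{e,\ell}$ then obey small deterministic bounds, and one exact
integration by parts replaces the analysis of dependent triples.
\item Third, adding Gumbel noise turns the indicator of an orthant into an
explicit function whose Hessian is bounded by inspection. The lemma that removes
this noise also removes the remainder in the expansion of the estimator.
\end{itemize}

The estimator, its leading term and the device of conditioning on the edges at a
node are due to CHKYY. Interpolation combined with integration by parts is the
classical Slepian--Stein method. For Bernoulli variables see \citet{NPR} and
especially \citet{KT}, whose scheme is the closest to ours, although their
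bounds sum over the coordinates and do not suffice in dimension $p$. Our weights
are of the Clark--Ocone type used by \citet{PT}, with an order of exposure that
depends on the node. Our test function is a function of the soft maximum of
\citet{Chatterjee}, and the use of a locally stable majorant for its derivatives
comes from \citet{CCK13}. Smoothing by random thresholds appears in the logistic
smoothing of \citet{CCKK}; a conditional version of it, recorded in
arXiv:2612.19649, Section~3.2, has exactly our product form. What we add is the
combination of these ideas, and the choice of weights that makes it short.

Section~\ref{sec:privacy} recalls the release mechanism. Section~\ref{sec:model}
defines the estimator and states the phase transition. Section~\ref{sec:sim}
states the bootstrap and simultaneous results. Theorems~1--3 carry the same
numbers as in CHKYY, and complete proofs are in the supplement that follows. The
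extension to sparse networks in CHKYY is not revisited.

\emph{Notation.} We write $[p]=\{1,\dots,p\}$, $N=(p-1)(p-2)$ and
$\Hl=\{(i,j):i<j,\ i,j\in[p]\setminus\{\ell\}\}$, so that $|\Hl|=N/2$. The
indicator function is $I(\cdot)$, the maximum norm is $|\cdot|_\infty$, and
inequalities between vectors hold coordinatewise. Limits are taken as
$p\to\infty$. We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of $p$ and
of all indices, $a\asymp b$ if also $b\lesssim a$, and $a\ll b$ if $a/b\to0$.
With $\xi\sim\mathcal N(0,\mathbf I_p)$, put
\[
\rho(Y)=\sup_{u\in\mathbb R^p}|\P(Y\le u)-\P(\xi\le u)|
\]
for any random vector $Y$ in $\mathbb R^p$.

\section{Edge differential privacy via jittering.}\label{sec:privacy}

Let $X=(X_{ij})$ be the adjacency matrix of a simple undirected network on
$[p]$. Given $X$, the released entries $Z_{ij}=Z_{ji}\in\{0,1\}$, $i<j$, are
drawn independently with
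\begin{equation}\label{eq:jitter}
\P(Z_{ij}=1\mid X_{ij}=0)=\alpha,\qquad \P(Z_{ij}=0\mid X_{ij}=1)=\beta .
\end{equation}
The rates $\alpha,\beta\in[0,1/2]$ are known and may depend on $p$. We assume
that $\gamma=1-\alpha-\beta>0$. When $\alpha,\beta>0$, changing one edge of $X$
changes the probability of any output by a factor of at most
$e^\pi=1+\gamma/\min(\alpha,\beta)$. Thus the release is $\pi$-edge
differentially private, and $\pi\asymp\gamma$ as $\gamma\to0$.

\section{Differentially private inference for the $\beta$-model.}\label{sec:model}

\subsection{The $\beta$-model.}

The variables $X_{ij}$, $i<j$, are independent, with
\[
P_{ij}=\P(X_{ij}=1)=\frac{e^{\theta_i+\theta_j}}{1+e^{\theta_i+\theta_j}} .
\]
\begin{condition}\label{cond}
$|\theta|_\infty$ is bounded by a constant that does not depend on $p$.
\end{condition}
The $Z_{ij}$, $i<j$, are then independent Bernoulli variables with means
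$\alpha+\gamma P_{ij}$. Write $W_{ij}=Z_{ij}-\E Z_{ij}$ and
$\sigma_{ij}^2={\rm Var}(Z_{ij})$. Since $\E Z_{ij}\ge P_{ij}/2$ and
$1-\E Z_{ij}\ge(1-P_{ij})/2$, Condition~\ref{cond} gives $\sigma_{ij}^2\asymp1$.

\subsection{The moment-based estimator.}

Put $m_{ij,1}=\gamma P_{ij}$, $m_{ij,0}=\gamma(1-P_{ij})$ and
\begin{equation}\label{eq:phi}
\varphi_{ij,1}=Z_{ij}-\alpha=m_{ij,1}+W_{ij},\qquad
\varphi_{ij,0}=1-\beta-Z_{ij}=m_{ij,0}-W_{ij}.
\end{equation}
Define
\[
\hat\mu_{\ell,1}=\frac2N\sum_{(i,j)\in\Hl}\varphi_{i\ell,1}\varphi_{j\ell,1}\varphi_{ij,0},
\qquad
\hat\mu_{\ell,2}=\frac2N\sum_{(i,j)\in\Hl}\varphi_{i\ell,0}\varphi_{j\ell,0}\varphi_{ij,1},
\]
and $\mu_{\ell,k}=\E\hat\mu_{\ell,k}$. Because
$m_{ij,1}/m_{ij,0}=e^{\theta_i+\theta_j}$, each summand of $\mu_{\ell,1}$ is
$e^{2\theta_\ell}$ times the corresponding summand of $\mu_{\ell,2}$. Hence
$\theta_\ell=\frac12\log(\mu_{\ell,1}/\mu_{\ell,2})$, and the estimator of CHKYY is
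\[
\hat\theta_\ell=\tfrac12\log(\hat\mu_{\ell,1}/\hat\mu_{\ell,2}).
\]
It may be given any value when the ratio is not a positive number.

\subsection{Asymptotic properties and phase transition.}

The variance is described by $\omega_\ell=\mu_{\ell,1}^{-1}+\mu_{\ell,2}^{-1}$ and
\begin{gather*}
\lambda_{i\ell}=\frac1{p-2}\sum_{j\ne i,\ell}
\Big(\frac{m_{j\ell,1}m_{ij,0}}{\mu_{\ell,1}}+\frac{m_{j\ell,0}m_{ij,1}}{\mu_{\ell,2}}\Big),
\qquad b_\ell=\frac1{p-1}\sum_{i\ne\ell}\lambda_{i\ell}^2\sigma_{i\ell}^2,\\
\tilde b_\ell=\frac{\omega_\ell^2}{N}\sum_{(i,j)\in\Hl}\sigma_{i\ell}^2\sigma_{j\ell}^2\sigma_{ij}^2,
\qquad \nu_\ell=(p-2)b_\ell+\tilde b_\ell .
\end{gather*}
The last four quantities are those of CHKYY. Under Condition~\ref{cond} we have
$m_{ij,0}\asymp m_{ij,1}\asymp\gamma$, and therefore
\begin{equation}\label{eq:orders}
\mu_{\ell,k}\asymp\gamma^3,\quad \lambda_{i\ell}\asymp\gamma^{-1},\quad
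b_\ell\asymp\gamma^{-2},\quad \tilde b_\ell\asymp\gamma^{-6},\quad
\Big(\frac{\nu_\ell}{N}\Big)^{1/2}\asymp\tau:=\frac1{\gamma p^{1/2}}+\frac1{\gamma^3p}.
\end{equation}

\begin{proposition}\label{prop:cons}
Under Condition~\ref{cond}, if $\gamma\gg p^{-1/3}\log^{1/6}p$, then
$|\hat\theta-\theta|_\infty=\Op(\tau\log^{1/2}p)$.
\end{proposition}

The leading term of $\hat\theta_\ell-\theta_\ell$ will turn out to be
\begin{equation}\label{eq:lead}
\Pi_\ell=\frac1{p-1}\sum_{i\ne\ell}\lambda_{i\ell}W_{i\ell}-\frac{\omega_\ell}NT_\ell,
\qquad\text{where}\quad T_\ell=\sum_{(i,j)\in\Hl}W_{i\ell}W_{j\ell}W_{ij}.
\end{equation}
All the limit theorems below come from the following statement about sums of
this form.

\begin{proposition}\label{prop:clt}
Let $Z_{ij}=Z_{ji}$, $i<j$, be any independent Bernoulli variables, and define
$W_{ij}$ and $T_\ell$ as above. Let
\[
h_\ell=\sum_{i\ne\ell}a_{i\ell}W_{i\ell}+c_\ell T_\ell,\qquad \ell\in[p],
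\]
where the coefficients are nonrandom, $|a_{i\ell}|\lesssim p^{-1/2}$,
$|c_\ell|\lesssim p^{-1}$ and ${\rm Var}(h_\ell)=1$. Then $\rho(h)\to0$.
\end{proposition}

\begin{theorem}\label{thm:phase}
Let Condition~\ref{cond} hold and $\gamma\gg p^{-1/3}$. For a fixed $s\ge1$ and
any distinct $\ell_1,\dots,\ell_s\in[p]$,
\begin{equation}\label{eq:fixed}
\Big((N/\nu_{\ell_k})^{1/2}(\hat\theta_{\ell_k}-\theta_{\ell_k})\Big)_{k\in[s]}
\to\mathcal N(0,\mathbf I_s)\quad\text{in distribution.}
\end{equation}
The three phases are as follows.

{\rm(a)} If $\gamma\gg p^{-1/4}$, then $N/\nu_\ell$ may be replaced by
$(p-1)/b_\ell$.

{\rm(b)} If $\gamma\ll p^{-1/4}$, then $N/\nu_\ell$ may be replaced by
$N/\tilde b_\ell$.

{\rm(c)} If $\gamma\asymp p^{-1/4}$, then the two terms of
$\nu_\ell=(p-2)b_\ell+\tilde b_\ell$ in \eqref{eq:fixed} have the same order.
\end{theorem}

\begin{remark}
Theorem~1 of CHKYY assumes $\gamma\gg p^{-1/3}\log^{1/6}p$ and that
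$\alpha,\beta$ are bounded away from zero. Here the logarithm is not needed, and
the noiseless case $\alpha=\beta=0$ is included.
\end{remark}

\section{Bootstrap and simultaneous inference.}\label{sec:sim}

The bootstrap network $Z^\dagger$ of CHKYY is obtained by flipping each $Z_{ij}$,
$i<j$, independently with probability $\delta<1/2$. It is therefore a release of
$X$ of the form \eqref{eq:jitter}, with
\begin{equation}\label{eq:dagger}
\alpha^\dagger=\delta+(1-2\delta)\alpha,\qquad
\beta^\dagger=\delta+(1-2\delta)\beta,\qquad \gamma^\dagger=(1-2\delta)\gamma .
\end{equation}
A dagger on any quantity of Section~\ref{sec:model} means that it is formed from
$(Z^\dagger,\alpha^\dagger,\beta^\dagger)$.

\begin{theorem}\label{thm:boot}
Let the conditions of Theorem~\ref{thm:phase} hold, and let $0\le\delta\le c$
for a constant $c<1/2$.

{\rm(a)} The limit \eqref{eq:fixed} holds with $(\hat\theta^\dagger,\nu^\dagger)$
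in place of $(\hat\theta,\nu)$.

{\rm(b)} $\max_{\ell\in[p]}|\nu_\ell^\dagger/\nu_\ell-1|=O(\delta)$.
\end{theorem}

\begin{theorem}\label{thm:sim}
Let Condition~\ref{cond} hold, $\gamma\gg p^{-1/3}\log^{1/2}p$ and
$0\le\delta\ll(\log p)^{-1}$. With
$V^\dagger={\rm diag}(\nu_1^\dagger,\dots,\nu_p^\dagger)$,
\[
\sup_{u\in\mathbb R^p}\big|\P\{N^{1/2}(V^\dagger)^{-1/2}(\hat\theta-\theta)\le u\}
-\P(\xi\le u)\big|\to0 .
\]
\end{theorem}

\begin{remark}
Theorem~3 of CHKYY is stated for $\gamma\to0$ and $0<\delta\ll(p\log p)^{-1}$,
although their proof also needs only $\delta\ll(\log p)^{-1}$. As in their
statement, $\nu_\ell^\dagger$ is a population quantity, defined by unconditional
expectations. Nothing is asserted about its Monte Carlo estimate.
\end{remark}

\appendix
\section*{Supplement: technical proofs.}

For a family of random variables $R$ and positive numbers $r$, we write
$R\prec r$ if for every $K>0$ there is a constant $C$, independent of $p$ and of
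the indices, such that $\P(|R|>Cr)\le Cp^{-K}$. By the union bound, two such
relations may be multiplied, and they may be summed or maximized over
polynomially many indices. We use one concentration inequality.

\begin{inequality}[Azuma--Hoeffding]\label{ineq}
Let $U_1,\dots,U_n$ be independent and centred, with $|U_i|\le1$. Let each $d_i$
be a function of $U_1,\dots,U_{i-1}$ and of data independent of
$(U_1,\dots,U_n)$. If $\sum_id_i^2\prec v$, then
$\sum_id_iU_i\prec(v\log p)^{1/2}$.
\end{inequality}

Indeed, convexity gives $\E e^{tU_i}\le\cosh t\le e^{t^2/2}$, so successive
conditioning gives $\E\exp(t\sum d_iU_i-t^2\sum d_i^2/2)\le1$. Markov's
inequality with $t=\pm x/V$ yields
$\P(|\sum d_iU_i|>x,\ \sum d_i^2\le V)\le2e^{-x^2/(2V)}$. Now take $V=Cv$ and
$x^2=2KV\log p$.

In particular, if the $d_{ij}$ depend only on the edges at node $\ell$ and
$|d_{ij}|\lesssim d$, then
\begin{equation}\label{eq:opp}\tag{$*$}
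\sum_{(i,j)\in\Hl}d_{ij}W_{ij}\prec d\,p\log^{1/2}p .
\end{equation}

\section{Proof of Proposition \ref{prop:cons}.}

Put $\Delta_{\ell,k}=\hat\mu_{\ell,k}/\mu_{\ell,k}-1$. Whenever
$|\Delta_{\ell,1}|,|\Delta_{\ell,2}|\le1/2$,
\begin{equation}\label{eq:log}
\hat\theta_\ell-\theta_\ell=\tfrac12\{\log(1+\Delta_{\ell,1})-\log(1+\Delta_{\ell,2})\}.
\end{equation}
The following lemma is proved in Section~\ref{sec:lem1}.

\begin{lemma}\label{lem:exp}
Under Condition~\ref{cond}, $\Delta_{\ell,k}=L_{\ell,k}+R_{\ell,k}$, where
$(L_{\ell,1}-L_{\ell,2})/2=\Pi_\ell$ and
\[
\E L_{\ell,k}^2\lesssim\tau^2,\qquad L_{\ell,k}\prec\tau\log^{1/2}p,\qquad
R_{\ell,k}\prec\tau p^{-1/4}\log p .
\]
\end{lemma}

It follows that
\begin{equation}\label{eq:Delta}
\Delta_{\ell,k}=\Op(\tau)\ \text{ for each }\ell,\qquad
\max_{\ell,k}|\Delta_{\ell,k}|=\Op(\tau\log^{1/2}p).
\end{equation}
The assumption on $\gamma$ gives $\tau\log^{1/2}p\to0$, so \eqref{eq:log} proves
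the proposition. \hfill$\Box$

\section{Proof of Proposition \ref{prop:clt}.}

We use three lemmas, proved in Sections~\ref{sec:lem2}--\ref{sec:lem4}.

\subsection{Smoothing.}

\begin{lemma}\label{lem:pert}
If $\rho(Y)\to0$ and $|Y'-Y|_\infty=\op(\log^{-1/2}p)$, then $\rho(Y')\to0$.
\end{lemma}

Let $\kappa=\log^2p$. Let $G_1,\dots,G_p$ be independent of each other and of
everything else, with $\P(G_\ell\le x)=\exp(-e^{-x})$. Since
$\P(|G_\ell|>x)\le2e^{-x}$, we have $|G/\kappa|_\infty=\Op(1/\log p)$. For
$u\in\mathbb R^p$ define
\[
f(x)=\P(x+G/\kappa\le u)=\exp\Big\{-\sum_\ell e^{\kappa(x_\ell-u_\ell)}\Big\}.
\]
It suffices to prove that
\begin{equation}\label{eq:goal}
\sup_u|\E f(h)-\E f(\xi)|\to0 .
\end{equation}
Indeed, Lemma~\ref{lem:pert} gives $\rho(\xi+G/\kappa)\to0$. Then \eqref{eq:goal}
gives $\rho(h+G/\kappa)\to0$, and Lemma~\ref{lem:pert} again gives $\rho(h)\to0$.
Subscripts on $f$ will denote partial derivatives.

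\begin{lemma}\label{lem:hess}
There are functions $M_{\ell k}$ such that, uniformly in $u$, $x$ and
$|y|_\infty\le1/\kappa$,
\[
|f_{\ell k}(x)|\le M_{\ell k}(x),\qquad
|f_{\ell k}(x+y)-f_{\ell k}(x)|\lesssim\kappa|y|_\infty M_{\ell k}(x),\qquad
\sum_{\ell,k}M_{\ell k}(x)\lesssim\kappa^2 .
\]
\end{lemma}

\subsection{The edge weights.}

Let $e$ range over unordered pairs of nodes. The vector $h$ is an affine function
of each $Z_e$; let $D_e=(D_{e,\ell})_{\ell\in[p]}$ be its slope. Assigning each
triangle in $T_\ell$ to the edge opposite $\ell$, we write
$h_\ell=\sum_eW_eA_{e,\ell}$. Explicitly,
\[
\begin{array}{lll}
A_{e,\ell}=a_{i\ell}, & D_{e,\ell}=a_{i\ell}+c_\ell\sum_{j\ne i,\ell}W_{j\ell}W_{ij},
&\text{if }e=\{i,\ell\},\\[4pt]
A_{e,\ell}=c_\ell W_{i\ell}W_{j\ell},\quad & D_{e,\ell}=A_{e,\ell},
&\text{if }e=\{i,j\}\not\ni\ell .
\end{array}
\]
Neither $A_{e,\ell}$ nor $D_{e,\ell}$ depends on $Z_e$, and both are bounded by a
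constant. The sum over $j$ has independent centred terms, so
Inequality~\ref{ineq} gives
\begin{equation}\label{eq:size}
\begin{array}{ll}
|A_{e,\ell}|\lesssim p^{-1/2},\quad D_{e,\ell}\prec p^{-1/2}\log^{1/2}p,\quad&\text{if }\ell\in e,\\[3pt]
|A_{e,\ell}|=|D_{e,\ell}|\lesssim p^{-1},&\text{if }\ell\notin e .
\end{array}
\end{equation}
Thus $\sum_eA_{e,\ell}^2\lesssim1$ and $\sum_eD_{e,k}^2\prec\log p$. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\sum_e|A_{e,\ell}D_{e,k}|\prec\log^{1/2}p .
\end{equation}

\begin{lemma}\label{lem:gamma}
Let $\Gamma_{\ell k}=\sum_e\sigma_e^2A_{e,\ell}D_{e,k}$. Then
$\Gamma_{\ell k}-I(\ell=k)\prec p^{-1/2}\log^{1/2}p$.
\end{lemma}

\subsection{Proof of \eqref{eq:goal}.}

Take $\xi$ independent of $Z$ and put $H_t=\sqrt t\,h+\sqrt{1-t}\,\xi$. The
derivatives of $f$ are bounded, so for $0<t<1$,
\[
2\frac{d}{dt}\E f(H_t)=\sum_\ell\E\Big\{f_\ell(H_t)
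\Big(\frac{h_\ell}{\sqrt t}-\frac{\xi_\ell}{\sqrt{1-t}}\Big)\Big\}.
\]
Gaussian integration by parts gives
$\E\{\xi_\ell f_\ell(H_t)\}=\sqrt{1-t}\,\E f_{\ell\ell}(H_t)$. Its Bernoulli
counterpart is the identity
\[
\E\{W_eg(Z_e)\}=\sigma_e^2\{g(1)-g(0)\}=\sigma_e^2\int_0^1g'(r)\,dr .
\]
Replacing $Z_e$ by $r$ turns $H_t$ into $H_t^{e,r}=H_t+\sqrt t\,(r-Z_e)D_e$, which
does not depend on $Z_e$. We condition on $\xi$ and on the other edges, and apply
the identity to $g(r)=A_{e,\ell}f_\ell(H_t^{e,r})$. Summing over $e$,
\[
\E\{h_\ell f_\ell(H_t)\}=\sqrt t\,\sum_k\sum_e\sigma_e^2\,
\E\Big\{A_{e,\ell}D_{e,k}\int_0^1f_{\ell k}(H_t^{e,r})\,dr\Big\}.
\]
Hence $2\frac d{dt}\E f(H_t)=\E\Lambda_t$, where
\[
\Lambda_t=\sum_{\ell,k}\Big[\{\Gamma_{\ell k}-I(\ell=k)\}f_{\ell k}(H_t)
+\sum_e\sigma_e^2A_{e,\ell}D_{e,k}\int_0^1\{f_{\ell k}(H_t^{e,r})-f_{\ell k}(H_t)\}\,dr\Big].
\]
Let $\eta=\max_e|D_e|_\infty$, so that $|H_t^{e,r}-H_t|_\infty\le\eta$. If
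$\eta\le1/\kappa$, Lemma~\ref{lem:hess} at the single point $x=H_t$ gives
\[
|\Lambda_t|\lesssim\kappa^2\max_{\ell,k}\Big\{|\Gamma_{\ell k}-I(\ell=k)|
+\kappa\eta\sum_e|A_{e,\ell}D_{e,k}|\Big\}.
\]
By \eqref{eq:size}, $\eta\prec p^{-1/2}\log^{1/2}p\ll1/\kappa$. Together with
\eqref{eq:CS} and Lemma~\ref{lem:gamma}, this shows that
$|\Lambda_t|\lesssim\kappa^3p^{-1/2}\log p$ for all $t$ and $u$, outside an event
of probability $O(p^{-5})$. On that event we use the crude bound
$|\Lambda_t|\lesssim\kappa^2p^4$, which always holds. Integrating over $t$,
\[
\sup_u|\E f(h)-\E f(\xi)|\lesssim p^{-1/2}\log^7p .
\]
This proves \eqref{eq:goal}, and with it Proposition~\ref{prop:clt}. \hfill$\Box$

\section{Proof of Theorem \ref{thm:phase}.}\label{sec:pfphase}

Put $Y_\ell=(N/\nu_\ell)^{1/2}(\hat\theta_\ell-\theta_\ell)$ and
$h_\ell=(N/\nu_\ell)^{1/2}\Pi_\ell$. Distinct monomials in \eqref{eq:lead} are
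orthogonal, so ${\rm Var}(\Pi_\ell)=b_\ell/(p-1)+\tilde b_\ell/N=\nu_\ell/N$. By
\eqref{eq:orders}, the coefficients of $h_\ell$ satisfy
\[
|a_{i\ell}|\lesssim(\tau\gamma p)^{-1}\le p^{-1/2},\qquad
|c_\ell|\lesssim(\tau\gamma^3p^2)^{-1}\le p^{-1}.
\]
Proposition~\ref{prop:clt} therefore gives $\rho(h)\to0$, whatever the size of
$\gamma$. Since $|\log(1+x)-x|\le x^2$ for $|x|\le1/2$, \eqref{eq:log} and
Lemma~\ref{lem:exp} give
\begin{equation}\label{eq:rem}
|Y_\ell-h_\ell|\lesssim\tau^{-1}\sum_{k=1}^2\big(|R_{\ell,k}|+\Delta_{\ell,k}^2\big)
\qquad\text{whenever }|\Delta_{\ell,1}|,|\Delta_{\ell,2}|\le1/2 .
\end{equation}
If $\gamma\gg p^{-1/3}$, then $\tau\to0$, and the first part of \eqref{eq:Delta}
yields $Y_\ell-h_\ell=\Op(p^{-1/4}\log p+\tau)=\op(1)$ for each $\ell$. Letting
$u_\ell\to\infty$ for $\ell\notin\{\ell_1,\dots,\ell_s\}$ in the definition of
$\rho(h)$ shows that $(h_{\ell_1},\dots,h_{\ell_s})\to\mathcal N(0,\mathbf I_s)$.
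Slutsky's lemma now gives \eqref{eq:fixed}. Assertions (a)--(c) follow from
$(p-2)b_\ell/\tilde b_\ell\asymp p\gamma^4$. \hfill$\Box$

\section{Proof of Theorem \ref{thm:boot}.}

By \eqref{eq:dagger}, $\alpha^\dagger,\beta^\dagger\in[0,1/2]$ and
$\gamma^\dagger\asymp\gamma$. So (a) is Theorem~\ref{thm:phase} applied to
$Z^\dagger$. For (b), each $m_{ij,0}$ and $m_{ij,1}$ is multiplied by $1-2\delta$.
Hence $\lambda_{i\ell}^\dagger=(1-2\delta)^{-1}\lambda_{i\ell}$ and
$\omega_\ell^\dagger=(1-2\delta)^{-3}\omega_\ell$. It follows that
$\nu_\ell^\dagger$ is obtained from $\nu_\ell$ by replacing each $\sigma_{ij}^2$
with
\[
\frac{{\rm Var}(Z_{ij}^\dagger)}{(1-2\delta)^2}
=\sigma_{ij}^2+\frac{\delta(1-\delta)}{(1-2\delta)^2}=\sigma_{ij}^2\{1+O(\delta)\}.
\]
Every term of $\nu_\ell$ is positive and contains at most three such factors,
which proves (b). \hfill$\Box$

\section{Proof of Theorem \ref{thm:sim}.}

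Let $Y$ and $h$ be as in Section~\ref{sec:pfphase}. The assumption on $\gamma$
gives $\tau\log^{3/2}p\to0$. By \eqref{eq:rem}, Lemma~\ref{lem:exp} and the second
part of \eqref{eq:Delta},
\[
|Y-h|_\infty=\Op(p^{-1/4}\log p+\tau\log p)=\op(\log^{-1/2}p).
\]
The vector in the theorem has coordinates
$Y_\ell'=(\nu_\ell/\nu_\ell^\dagger)^{1/2}Y_\ell$. Proposition~\ref{prop:cons}
gives $|Y|_\infty=\Op(\log^{1/2}p)$, so by Theorem~\ref{thm:boot}(b),
\[
|Y'-Y|_\infty=\Op(\delta\log^{1/2}p)=\op(\log^{-1/2}p).
\]
Since $\rho(h)\to0$, Lemma~\ref{lem:pert} gives $\rho(Y')\to0$. \hfill$\Box$

\section{Proofs of Lemmas \ref{lem:exp}--\ref{lem:gamma}.}

\subsection{Proof of Lemma \ref{lem:exp}.}\label{sec:lem1}

Insert \eqref{eq:phi} into $\hat\mu_{\ell,1}$ and multiply out. This gives
$\Delta_{\ell,1}=L_{\ell,1}+R_{\ell,1}$, with
\begin{align*}
\frac{N\mu_{\ell,1}}2L_{\ell,1}&=\sum_{i\ne\ell}W_{i\ell}\sum_{j\ne i,\ell}m_{j\ell,1}m_{ij,0}-T_\ell,\\
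\frac{N\mu_{\ell,1}}2R_{\ell,1}&=\sum_{(i,j)\in\Hl}m_{ij,0}W_{i\ell}W_{j\ell}
-\sum_{(i,j)\in\Hl}(m_{i\ell,1}m_{j\ell,1}+m_{i\ell,1}W_{j\ell}+m_{j\ell,1}W_{i\ell})W_{ij}.
\end{align*}
The formulas for $k=2$ are obtained by using $\mu_{\ell,2}$, exchanging the
subscripts $0$ and $1$ of $m$, and replacing $W$ by $-W$. Thus
$(L_{\ell,1}-L_{\ell,2})/2=\Pi_\ell$, and it is enough to prove the bounds for
$k=1$.

In $L_{\ell,1}$ the linear terms have coefficients $O(\gamma^{-1}p^{-1})$ and the
cubic terms have coefficients $O(\gamma^{-3}p^{-2})$. Orthogonality gives
$\E L_{\ell,1}^2\lesssim\tau^2$. Inequality~\ref{ineq} for the linear terms and
\eqref{eq:opp} for the cubic terms give $L_{\ell,1}\prec\tau\log^{1/2}p$.

In the formula for $R_{\ell,1}$, the second sum is $\prec\gamma p\log^{1/2}p$ by
\eqref{eq:opp}. The first sum equals $\sum_{j\ne\ell}d_jW_{j\ell}$, where
$d_j=\sum_{i<j,\,i\ne\ell}m_{ij,0}W_{i\ell}$. Inequality~\ref{ineq} gives
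$d_j\prec\gamma(p\log p)^{1/2}$, and a second application shows that this sum is
$\prec\gamma p\log p$. Hence $R_{\ell,1}\prec\gamma^{-2}p^{-1}\log p$. Finally,
$\tau$ is at least the geometric mean $\gamma^{-2}p^{-3/4}$ of its two terms.
\hfill$\Box$

\subsection{Proof of Lemma \ref{lem:pert}.}\label{sec:lem2}

We need Nazarov's inequality \citep[Lemma~A.1]{CCK17} only for independent
coordinates, where it is elementary. Let $\phi$ and $\Phi$ be the standard normal
density and distribution function, $\bar\Phi=1-\Phi$ and $z=(2\log p)^{1/2}$. For
$x\ge0$, the function $\bar\Phi(x)-\phi(x)/(1+x)$ has derivative
$-x\phi(x)/(1+x)^2$ and vanishes at infinity, so it is nonnegative. Also
$\phi(x)\le\bar\Phi(x)$ for $x<0$, and $\phi(x)\le1/p$ for $x>z$. Hence
$\phi(x)\le(1+z)\bar\Phi(x)+1/p$ for all $x$, and
\[
\sum_\ell\frac{\partial}{\partial u_\ell}\P(\xi\le u)
=\sum_\ell\phi(u_\ell)\prod_{k\ne\ell}\Phi(u_k)
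\le(1+z)\sum_\ell\bar\Phi(u_\ell)\prod_{k\ne\ell}\Phi(u_k)+1\le z+2 .
\]
The last step holds because the final sum is the probability that $\xi_\ell>u_\ell$
for exactly one $\ell$. Shifting every $u_\ell$ by $\pm\epsilon$ therefore changes
$\P(\xi\le u)$ by at most $(z+2)\epsilon$, which gives
\[
\rho(Y')\le\rho(Y)+(z+2)\epsilon+\P(|Y'-Y|_\infty>\epsilon).
\]
By hypothesis, we can choose $\epsilon\ll\log^{-1/2}p$ so that the last term tends
to zero. \hfill$\Box$

\subsection{Proof of Lemma \ref{lem:hess}.}

Put $w_\ell=e^{\kappa(x_\ell-u_\ell)}$ and $w=\sum_\ell w_\ell$. Then $f=e^{-w}$ and
$f_{\ell k}=\kappa^2\{w_\ell w_k-I(\ell=k)w_\ell\}e^{-w}$. Take
\[
M_{\ell k}=\kappa^2\{w_\ell w_k+I(\ell=k)w_\ell\}(1+w)e^{-w/3}.
\]
Clearly $|f_{\ell k}|\le M_{\ell k}$, and
$\sum_{\ell,k}M_{\ell k}=\kappa^2w(1+w)^2e^{-w/3}\lesssim\kappa^2$. Along the
segment $x+ry$, $0\le r\le1$, we have $|dw_\ell/dr|\le\kappa|y|_\infty w_\ell$. The
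product rule gives
\[
\Big|\frac d{dr}f_{\ell k}(x+ry)\Big|
\le\kappa^3|y|_\infty\{w_\ell w_k+I(\ell=k)w_\ell\}(2+w)e^{-w},
\]
with the right side evaluated at $x+ry$. As $\kappa|y|_\infty\le1$, each $w_\ell$
stays within a factor $3$ of its value at $x$. The right side is therefore at most
$27\kappa|y|_\infty M_{\ell k}(x)$, and we integrate over $r$. \hfill$\Box$

\subsection{Proof of Lemma \ref{lem:gamma}.}\label{sec:lem4}

Write $\Gamma_{\ell k}=\Gamma'+\Gamma''$, where $\Gamma'$ is the sum over the edges
that avoid $\{\ell,k\}$ and $\Gamma''$ is the sum over those that meet it.

For $i\notin\{\ell,k\}$ let $U_i=W_{i\ell}W_{ik}$. These variables are independent,
with $|U_i|\le1$ and $|U_i-\E U_i|\le1$. With all indices outside $\{\ell,k\}$, we
have $\Gamma'=c_\ell c_k\sum_{i<j}\sigma_{ij}^2U_iU_j$, and so
\[
\Gamma'-\E\Gamma'=c_\ell c_k\sum_j(U_j-\E U_j)
\Big(\sum_{i<j}\sigma_{ij}^2U_i+\sum_{i>j}\sigma_{ij}^2\E U_i\Big).
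\]
The coefficient of $U_j-\E U_j$ is $O(p^{-1})$ and depends only on earlier $U_i$.
Inequality~\ref{ineq} gives $\Gamma'-\E\Gamma'\prec p^{-1/2}\log^{1/2}p$.

If $\ell\ne k$, then $\E\Gamma'=0$. By \eqref{eq:size}, the edge $\{\ell,k\}$
contributes $\prec p^{-1}\log^{1/2}p$ to $\Gamma''$. Each of the other $2(p-2)$
edges contains exactly one of $\ell$ and $k$, and contributes
$\prec p^{-3/2}\log^{1/2}p$. Hence $\Gamma''\prec p^{-1/2}\log^{1/2}p$.

If $\ell=k$, then $\E\Gamma'={\rm Var}(c_\ell T_\ell)$ and
\[
\Gamma''=\sum_{i\ne\ell}\sigma_{i\ell}^2a_{i\ell}^2
+\sum_{(i,j)\in\Hl}c_\ell\big(\sigma_{i\ell}^2a_{i\ell}W_{j\ell}
+\sigma_{j\ell}^2a_{j\ell}W_{i\ell}\big)W_{ij}.
\]
The first sum and $\E\Gamma'$ add up to ${\rm Var}(h_\ell)=1$. The second sum is
$\prec p^{-1/2}\log^{1/2}p$, by \eqref{eq:opp} with $d=p^{-3/2}$. \hfill$\Box$

\end{document}
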